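\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SSS}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Motion, depth and inertial-sensor biases from brightness images alone: observability without a depth sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the static Lambertian scenes whose brightness video determines both their shape and the motion of the camera. Suppose that the camera path satisfies no algebraic differential equation of order at most eight. This holds for generic paths and for explicit sums of sinusoids. Then the video determines the motion and the textured part of the scene up to a similarity if and only if no one-parameter group of similarities preserves the visible level curves of the brightness. The scene may be any $C^2$ surface, and the field of view and the duration may be arbitrarily small. No depth, velocity, optical flow or point correspondence is given. For closed convex textured scenes, the condition is the absence of a rotation axis. An example shows that some hypothesis on the path is necessary. For generic textures on surfaces other than quadrics, a nonzero speed is enough. Finally, we give a linear observer which recovers constant biases on the linear and angular velocities from brightness alone. Under an excitation condition on the motion, it converges globally and exponentially as soon as the image has a nonzero gradient somewhere.
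\end{abstract}

\section{Introduction}
\subsection{Context and challenges}

Low-cost inertial sensors drift, and a camera is a cheap way to correct them. Zarrouati-Vissi\`ere, Beauchard and Rouchon \cite{ZBR}, building on \cite{BR}, describe images as fields on the unit sphere that obey $SO(3)$-invariant partial differential equations. They show that brightness and depth images reveal constant velocity biases, whatever the motion, exactly when the scene has no rotation axis, and they design a convergent observer. Their proofs use a convex scene, a view of the whole sphere and a depth sensor. The depth sensor turns the unknown geometry into a measured output. Without it, one meets the basic question of monocular dynamic vision: \emph{does a brightness video determine the motion and the scene?}

Direct methods \cite{HW,DSO} rely on a positive answer, since they fit motion and depth to the brightness without matching points. The classical uniqueness results assume more data. The optical flow determines the motion up to scale unless the scene lies on a critical quadric \cite{Horn,Maybank}, and the directions of the flow almost always suffice \cite{BFA}. However, brightness provides only the normal component of the flow, and this one number per pixel is absorbed by the unknown depth. When the poses are known, the light field determines the shape wherever the radiance is not locally constant \cite{BSK}, and depth observers are available \cite{ZAR}. Recent observability results and observers for monocular and visual-inertial systems start from tracked points \cite{Yi,Abi,Bouazza,Martinelli}.

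The closest work concerns curves. Faugeras and Papadopoulo \cite{FP} (see also \cite{FK}) eliminate the depth from the evolution of an image curve. They obtain a polynomial equation in the velocities and accelerations, and argue that it yields the motion in general. Generic projections of algebraic curves are treated in \cite{KFT}. To our knowledge, the scenes for which brightness fails to determine motion and shape have not been identified.

The main result of this paper, Theorem~\ref{thm:main}, identifies them. Along an exciting path, the only obstruction is a continuous symmetry of the visible scene. The excitation condition does not depend on the scene, so one explicit path works for all scenes. The uniqueness is global, since the competing interpretation need not be close to the true one. Example~\ref{ex} shows that the excitation cannot be dropped, and Theorem~\ref{thm:generic} drops it for generic textures. Theorem~\ref{thm:obs} solves the bias estimation problem of \cite{ZBR} under excitation, with no depth sensor, no convexity and any field of view.

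Several ingredients are borrowed. Equation \eqref{eq:E} is the constraint of \cite{FP}, written for level curves. The idea of a universal input comes from \cite{Sussmann}, and parameter counts like that of Theorem~\ref{thm:generic} appear in \cite{Sontag}. The use of planes tangent to the absolute conic goes back to Kruppa (see \cite{Maybank}). The observer has the structure introduced in \cite{Kreisselmeier}. The new steps are a dimension count on jets, which reduces the nonlinear problem to a linear system, and the solution of that system for all scenes (Proposition~\ref{prop:lin}).

Section~\ref{sec:model} sets up the model and eliminates the depth. Section~\ref{sec:observability} characterizes observability. Section~\ref{sec:observer} presents the observer, and Section~\ref{sec:practical} deals with measurement errors and accelerometers. Three auxiliary lemmas are proved in the appendices.

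\subsection{Notations}
\begin{enumerate}
\item The products $a\cdot b$ and $a\times b$ are extended bilinearly to $\CC^3$. We write $a\parallel b$ when $a\times b=0$.
\item A plane of $\CC^3$ is \emph{isotropic} if its normal $n$ satisfies $n\cdot n=0$. A real line lies in exactly two isotropic planes. They are conjugate, and the line is their intersection.
\item A \emph{quadric} is the zero set of a nonzero real polynomial of degree at most two on $\R^3$.
\item We use the following facts on semialgebraic sets \cite{BCR}. A projection of such a set is semialgebraic, of no larger dimension. If the fibres of a projection have dimension at most $d$, it lowers the dimension by at most $d$. A semialgebraic subset of $\R^m$ either has an interior point, or has dimension less than $m$ and lies in the zero set of a nonzero polynomial.
\end{enumerate}

\section{The monocular model}\label{sec:model}
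\subsection{Modelling and regularity assumptions}

The camera has position $C(t)\in\R^3$ and orientation $R(t)\in SO(3)$, both $C^\infty$ on an open interval $I$. Its velocities $v,\omega$ in the camera frame are defined by $\dot C=Rv$ and $\dot Ra=R(\omega\times a)$ for all $a\in\R^3$. The scene is an embedded $C^2$ surface $\Sigma\subset\R^3$ with a brightness $y_\Sigma\in C^2(\Sigma)$. It need not be closed, connected or convex.

Images are recorded on an open \emph{window} $\W\subset I\times\SSS^2$. For $(t,\eta)\in\W$, the pixel $\eta$ sees the point
\[
M=C(t)+D(t,\eta)R(t)\eta\in\Sigma,\qquad\text{and}\qquad y(t,\eta)=y_\Sigma(M).
\]
The depth $D>0$ is continuous on $\W$, and the line of sight is transverse to $\Sigma$ at $M$. Occlusions are thus allowed, their boundaries being left out of $\W$. By the implicit function theorem, $y$ and $D$ are $C^2$, and the set of pairs $(t,M)$ such that $M$ is seen at time $t$ is open in $I\times\Sigma$. As in \cite{BR,ZBR},
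\begin{equation}\label{eq:pde}
\begin{aligned}
\partial_ty&=-\nabla y\cdot\big(\eta\times(\omega+D^{-1}\eta\times v)\big),\\
\partial_tD&=-\nabla D\cdot\big(\eta\times(\omega+D^{-1}\eta\times v)\big)-v\cdot\eta .
\end{aligned}
\end{equation}

A \emph{textured surface} is a nonempty open subset $S$ of $\Sigma$ on which $dy_\Sigma\ne0$. The level curves of $y_\Sigma$ in $S$ are its \emph{isophotes}. At $M\in S$, let $T$ be a unit tangent vector to the isophote, and let $K=T_s$ be its curvature vector, where $s$ is arc length. For any point $C$ we write
\[
x=M-C,\qquad N=x\times T .
\]
We denote by $S_t$ the set of points seen at time $t$ at which $dy_\Sigma\neq0$.

\subsection{Statement of the estimation problem}

The only measurement is $y$. An \emph{interpretation} of $y$ is a triple $(v',\omega',D')$ that satisfies \eqref{eq:pde} with the same $y$, where $v',\omega'\in C^\infty(I,\R^3)$ and $D'\in C^1(\W)$ is positive. Every scene and motion producing the video $y$ give an interpretation. The triples $(kv,\omega,kD)$, with $k>0$ constant, correspond to similar copies of the true configuration. The question is whether there are others. Only the textured points matter, because brightness says nothing about the shape of a uniform region.

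\begin{definition}
A \emph{symmetry} of $S$ is a nonzero vector field $\zeta(M)=a+b\times M+\sigma M$, with $a,b\in\R^3$ and $\sigma\in\R$, such that $\zeta\parallel T$ at every point of $S$.
\end{definition}

The flow of a symmetry consists of similarities, and it preserves $S$ and $y_\Sigma$ locally. Coaxial circles, parallel lines and concurrent lines are examples of isophotes with a symmetry.

\begin{definition}
The path $C$ is \emph{exciting} if no nonzero real polynomial in $(C,\dot C,\dots,C^{(8)})$ vanishes on a nonempty open subinterval of $I$. The motion $(C,R)$ is \emph{exciting} if, in addition, every polynomial in $(C,\dot C,\ddot C,R,\omega)$ that vanishes on such an interval vanishes on all of $\R^9\times SO(3)\times\R^3$.
\end{definition}

\begin{lemma}\label{lem:exc}
Exciting paths and exciting motions are residual in the $C^\infty$ topology. The path
\[
C_i(t)=c_i+\sum_{j=1}^9a_{ij}\sin(f_{ij}t),\qquad i=1,2,3,
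\]
is exciting if the amplitudes are nonzero and the frequencies are linearly independent over $\mathbb Q$. The motion is exciting if, moreover, each component of the rotation vector of $R$ is a sum of two nonzero sinusoids, all $33$ frequencies being independent.
\end{lemma}

The amplitudes may be arbitrarily small. The proof is in Appendix~\ref{app:exc}.

\subsection{Elimination of the depth}

Extend $y$ to a function of $x\in\R^3\setminus\{0\}$ that is homogeneous of degree $0$, and set $G=|x|/D(t,x/|x|)$, which is homogeneous of degree $1$. With the operators
\[
X=\partial_t+(x\times\omega)\cdot\nabla,\qquad Y=v\cdot\nabla,
\]
system \eqref{eq:pde} reads $(X-GY)y=0$, $(X-GY)G=0$. Apply $X-GY$ to the first equation, use the second, and multiply by $(Yy)^2$. This gives
\begin{equation}\label{eq:E}
E:=(Yy)^2\,X^2y-(Xy)(Yy)\,(XY+YX)y+(Xy)^2\,Y^2y=0 .
\end{equation}

We now express this equation for trial velocities $(v',\omega')$ in terms of the true scene. Primes indicate the corresponding $X$, $Y$, $G$ and $E$. Use axes that are centred at the camera and parallel to the world axes. The true velocities become $(\dot C,0)$, and the trial ones become
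\[
u=Rv',\qquad \delta=R(\omega'-\omega).
\]
Let $M\in S_t$ and $x=M-C(t)$. At this point $G=1$, so $\partial_ty=\dot C\cdot\nabla y$. Also $\nabla y=\gamma N$ with $\gamma\neq0$ and $N\ne0$, by transversality. Put
\[
U=\dot C+x\times\delta,\qquad \alpha=N\cdot u,\qquad\beta=N\cdot U,\qquad q=\det(u,x,U).
\]
Then $X'y=\gamma\beta$ and $Y'y=\gamma\alpha$.

For an interpretation, let $\lambda(t,M)=G'(t,M-C(t))=D/D'$. The first equation of the system is
\begin{equation}\label{eq:first}
\beta=\lambda\alpha .
\end{equation}
Hence $V:=U-\lambda u$ is orthogonal to $N$, and $V=\mu x+wT$ for some scalars $\mu,w$. Let the subscript $t$ denote differentiation at fixed $M$. Then $(X'-G'Y')G'=\lambda_t+V\cdot\nabla G'$. By Euler's identity, the second equation is
\begin{equation}\label{eq:second}
\lambda_t+\mu\lambda+w\lambda_s=0 .
\end{equation}

\begin{lemma}\label{lem:F}
For any trial velocities, $E'=\gamma^3F$ at $(t,M-C(t))$, where
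\begin{equation}\label{eq:F}
F=\alpha\big[\alpha\,N\cdot(\ddot C+x\times\dot\delta)-\beta\,N\cdot\dot u\big]-q^2\,N\cdot K+F_0(x,T,\dot C,u,\delta)
\end{equation}
and $F_0$ is a polynomial. The degree of $F$ is at most two in $(u,\dot u)$ and at most two in $(\delta,\dot\delta)$. For an interpretation, $F=0$.
\end{lemma}

\begin{proof}
Where $\alpha\neq0$, define $G'=X'y/Y'y$, so that $\lambda=\beta/\alpha$. Then
\[
E'=(Y'y)^3(X'-G'Y')G'=\gamma^3\alpha^3(\lambda_t+\mu\lambda+w\lambda_s).
\]
Taking the scalar product of $u$ with $V\times T=\mu N$ and with $x\times V=wN$ gives $\mu\alpha=\det(u,U,T)$ and $w\alpha=q$. Thus $E'=\gamma^3F$ with
\[
F=\alpha(\alpha\beta_t-\beta\alpha_t)+\alpha\beta\det(u,U,T)+q(\alpha\beta_s-\beta\alpha_s).
\]
We have $N_t=T\times\dot C$, $N_s=x\times K$ and $N\times N_s=(N\cdot K)x$. Therefore
\[
\alpha\beta_s-\beta\alpha_s=-q\,N\cdot K+\alpha\,N\cdot(T\times\delta).
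\]
Formula \eqref{eq:F} and the degree bounds follow. Both $E'$ and $F$ are polynomial in $(u,\delta,\dot u,\dot\delta)$, so the identity extends to $\alpha=0$.
\end{proof}

\section{Observability of system \eqref{eq:pde} with $y$ as the only output}\label{sec:observability}
\subsection{Characterization of the observability}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Assume that the path $C$ is exciting and that, for every $t\in I$, the set $S_t$ is nonempty and has no symmetry. Then for every interpretation there is a constant $k>0$ such that
\[
\omega'=\omega,\qquad v'=kv,\qquad D'=kD\ \text{ wherever }\nabla y\ne0 .
\]
\item Conversely, take any motion and assume that $S_{t_0}$ has a symmetry. Let $S$ be a nonempty, relatively compact open subset of $S_{t_0}$. Then, for times near $t_0$, the video of $S$ has interpretations that are not of this form.
\end{enumerate}
\end{theorem}

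In the setting of \cite{ZBR}, the exceptional scenes turn out to be those that were found there with a depth sensor.

\begin{corollary}
Let $\Sigma$ bound a convex body whose interior contains an exciting path $C$. Let $\W=I\times\SSS^2$, and let $y_\Sigma$ be constant on no open set. Then $y$ determines the scene and the motion up to a similarity if and only if $(\Sigma,y_\Sigma)$ has no rotation axis.
\end{corollary}

\begin{proof}
The set $S_t$ is dense in $\Sigma$, so a symmetry is tangent to $\Sigma$ everywhere. Its flow then preserves the compact scene, and must be a group of rotations about an axis. If there is no such axis, statement 1 applies, and $D'=kD$ everywhere by continuity. If there is one, Step 5 below applies with $S=\Sigma$.
\end{proof}

The proof of the theorem rests on a linear system. Its unknowns are two $3\times3$ matrices $A$ and $B$, and it depends on a point $C$:
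\begin{equation}\label{eq:lin}
AN+B(x\times N)\parallel N\qquad\text{for all }M\in S .
\end{equation}
The pair $(\Id,0)$ is always a solution. We will often use the identity
\begin{equation}\label{eq:dual}
e\cdot\big(AN+B(x\times N)\big)=N\cdot\big(A^{\top}e+(B^{\top}e)\times x\big),\qquad e\in\R^3 .
\end{equation}

\begin{proposition}\label{prop:lin}
If the textured surface $S$ has no symmetry, there is a point $C\in\R^3$ for which the only solutions of \eqref{eq:lin} are the multiples of $(\Id,0)$.
\end{proposition}

This is proved in Subsection~\ref{sec:scenes}. We also need two elementary lemmas, proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:open}
Let $K(M_0)\neq0$. Let $C\in\R^3$ lie neither in the tangent plane of $S$ nor in the osculating plane of the isophote at $M_0$. Then $(r,M)\mapsto rN$ is a local diffeomorphism into $\R^3$ near $(1,M_0)$. Moreover, if a real matrix $B$ satisfies $B(x\times N)=c(M)N$ near $M_0$, then $c(M_0)=0$.
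\end{lemma}

\begin{lemma}\label{lem:parallax}
Let $S$ be a textured surface. Consider the pairs $(C,a)\in\R^6$ for which some $\delta$ satisfies $N\cdot(a+x\times\delta)=0$ on $S$. They lie in the zero set of a nonzero polynomial.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an interpretation, and assume the hypotheses of statement 1 in Steps 1 to 4.

\step{Step 1: $\alpha\ne0$ on a dense subset of $\{(t,M):M\in S_t\}$.}
Otherwise $\alpha$ vanishes on a product $J\times S$ of open sets, and so does $\beta$ by \eqref{eq:first}. Lemma~\ref{lem:parallax} then gives a nonzero polynomial in $(C,\dot C)$ that vanishes on $J$. This contradicts the excitation.

\step{Step 2: a false interpretation leaves at most two accelerations free.}
Fix $t_0\in I$. By Proposition~\ref{prop:lin}, system \eqref{eq:lin} on $S_{t_0}$ has a $17\times17$ minor that is a nonzero polynomial in $C$. This minor involves finitely many points $M_i$. It remains a nonzero polynomial when they move slightly, and all the nearby points stay visible during an interval $J\ni t_0$.

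Suppose that $(\delta,u\times\dot C)\neq0$ throughout some open subinterval $J'$ of $J$. By Step 1, we can move the points one after the other, shrinking $J'$ each time, so that $\alpha_i\ne0$ on $J'$ for all $i$. Since $C$ is exciting, we can shrink $J'$ again so that the minor does not vanish on $C(J')$.

For $t\in J'$, consider the vector space
\[
\mathcal M=\{(a,b,e)\in\R^9:\ N_i\cdot(a+x_i\times b)=\lambda_i\,N_i\cdot e\ \text{ for all }i\}.
\]
We claim that $\dim\mathcal M\le2$.

If $(a,b,0)\in\mathcal M$, then for any $c\in\R^3$ the pair $(ca^\top,-cb^\top)$ solves \eqref{eq:lin} at the points $M_i$. It must be a multiple of $(\Id,0)$, so $a=b=0$. Thus the projection of $\mathcal M$ onto the variable $e$ is injective.

If $\dim\mathcal M=3$, then $\mathcal M$ is the graph of a linear map, which we write as $a=A^\top e$, $b=-B^\top e$. By \eqref{eq:dual}, the pair $(A,B)$ solves \eqref{eq:lin} at the points $M_i$. Hence $B=0$ and $A$ is scalar. But $(\dot C,\delta,u)\in\mathcal M$ by \eqref{eq:first}, so $\delta=0$ and $\dot C\parallel u$. This contradicts the choice of $J'$, and proves the claim.

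\step{Step 3: the path then satisfies an algebraic differential equation.}
Put $z=(\dot C,\delta,u)\in\R^9$. By \eqref{eq:F}, the equation $F=0$ at $M_i$ has the form
\[
\ell_i(C,z)\cdot\dot z+g_i(C,z)=0 ,
\]
where $\ell_i$ and $g_i$ are polynomials with constant coefficients. For $t\in J'$, the common kernel of the $\ell_i$ is $\mathcal M$. Differentiating $m$ times with respect to $t$ gives
\begin{equation}\label{eq:prolong}
\ell_i(C,z)\cdot z^{(m+1)}+g_{i,m}(C,z,\dots,z^{(m)})=0 ,
\end{equation}
where the $g_{i,m}$ are again polynomials. The points $M_i$ are fixed, so this requires no further regularity of the scene.

Let $\mathcal Z_0\subset\R^{12}$ be the semialgebraic set of the $(C,z)$ at which the common kernel of the $\ell_i$ has dimension at most two. Let $\mathcal Z_{m+1}\subset\mathcal Z_m\times\R^9$ be defined by the equations \eqref{eq:prolong}. The nonempty fibres of $\mathcal Z_{m+1}\to\mathcal Z_m$ are affine spaces of dimension at most two. Therefore
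\[
\dim\mathcal Z_7\le12+2\cdot7=26 .
\]
For $t\in J'$, the point $(C,\dot C,\dots,C^{(8)})\in\R^{27}$ belongs to a projection of $\mathcal Z_7$. So it lies in the zero set of a fixed nonzero polynomial, which contradicts the excitation.

Hence there is no such interval $J'$. As $t_0$ was arbitrary, $\delta=0$ and $u\parallel\dot C$ on $I$.

\step{Step 4: the scale is constant.}
The times at which $\dot C\ne0$ are dense, by excitation. At these times write $u=c(t)\dot C$. Equation \eqref{eq:first} becomes $(1-\lambda c)\,N\cdot\dot C=0$, and Step 1 gives $\lambda c=1$. By continuity, at all times, $\lambda$ is independent of $M\in S_t$ and $V=\dot C-\lambda u=0$. Then \eqref{eq:second} gives $\lambda_t=0$. Statement 1 follows with $k=1/\lambda$.

\step{Step 5: the converse.}
Let $\zeta(M)=a+b\times M+\sigma M$ be a symmetry. Its flow $\varphi_\tau$ has linear part $e^{\sigma\tau}Q_\tau$, with $Q_\tau\in SO(3)$. For small $\tau$, it maps $S$ into $\Sigma$ and preserves the brightness. Take any small, smooth, nonconstant function $\tau(t)$. The camera $(\varphi_\tau(C),Q_\tau R)$ records the same images as $(C,R)$, with
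\[
D'=e^{\sigma\tau}D,\qquad\omega'=\omega+\dot\tau R^\top b,\qquad v'=e^{\sigma\tau}\big(v+\dot\tau R^\top\zeta(C)\big).
\]
If this triple were $(kv,\omega,kD)$, we would get $\sigma=0$, $b=0$ and $a=0$ in turn, which is excluded.
\end{proof}

\subsection{Scenes for which system \eqref{eq:lin} has nontrivial solutions}\label{sec:scenes}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Assume that \eqref{eq:lin} has a solution space of dimension at least two for every real $C$. We construct a symmetry of $S$.

All the $17\times17$ minors vanish identically. Solving over the field $\R(C)$ and clearing denominators, we get a solution $(A(C),B(C))$ with real polynomial entries that is not a polynomial multiple of $(\Id,0)$. It satisfies \eqref{eq:lin} for all $C\in\CC^3$. For fixed $M$, the components of $N$ are coprime polynomials in $C$. Hence
\begin{equation}\label{eq:lam}
AN+B(x\times N)=\Lambda(M,C)\,N ,
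\end{equation}
where $\Lambda$ is polynomial in $C$.

We shall place $C$ in an isotropic plane $\pi$ that contains the tangent line to the isophote at $M$. If $n$ is its normal, then $n\cdot T=0$ and $n\times T=\pm in$. Writing $x=aT+bn$, we find
\begin{equation}\label{eq:iso}
N=\pm ib\,n,\qquad x\times N=ab\,n .
\end{equation}

\step{Step 1: if $K\equiv0$, then all the isophotes are concurrent or parallel.}
The isophotes are segments of lines $L$, and $N$ is constant along each of them. Differentiating \eqref{eq:lin} along $L$ gives $B(T\times N)\parallel N$. Let $\pi\supset L$ be isotropic. By \eqref{eq:iso} and continuity,
\begin{equation}\label{eq:eig}
B(C)n\parallel n\quad\text{and then}\quad A(C)n\parallel n\qquad\text{for all }C\in\pi .
\end{equation}

In the dual complex projective space, the isotropic planes and the plane at infinity form a quadric cone whose vertex is the plane at infinity. Let $\Delta$ be the Zariski closure of the set of the planes $\pi$ above. Property \eqref{eq:eig} is algebraic, so it holds for every finite plane of $\Delta$. The set $\Delta$ is invariant under conjugation. It has no isolated point, because each line $L$ is a limit of other such lines. So $\Delta$ is either the whole cone or a curve.

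A generic real point $C$ lies on infinitely many planes of $\Delta$ in the first case, and on exactly $\deg\Delta$ of them in the second. These planes come in conjugate pairs, so $\deg\Delta$ is even.

Suppose that there are at least four of them. Their normals are distinct points of the smooth conic $n\cdot n=0$, so any three are linearly independent. A matrix with four such eigenvectors is scalar. Thus $A$ and $B$ are scalar for generic real $C$. For real $C\notin L$, the vector $x\times N$ is nonzero and orthogonal to $N$, so $B=0$. This contradicts the choice of $(A,B)$.

Hence $\Delta$ has degree two. It is a smooth conic or a pair of lines through the vertex. In both cases it spans a unique plane of the dual space, and that plane is real. This means that all the planes $\pi$, and therefore all the lines $L$, pass through one point $O$ of real projective space. If $O$ is finite, $M\mapsto M-O$ is a symmetry. If $O$ is at infinity, a constant field is a symmetry.

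\medskip
From now on, assume that $S_1=\{M\in S:K(M)\neq0\}$ is nonempty. Steps 2 to 5 prove the following assertion.
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{For every real polynomial solution of \eqref{eq:lam} on $S_1$,}\\
\text{the factor $\Lambda$ is independent of $M\in S_1$.}
\end{gathered}
\end{equation}

\step{Step 2: the vector $h(n)=B^\top(An\times n)$ is orthogonal to $n$ whenever $n\cdot n=0$.}
The scalar product of \eqref{eq:lam} with $AN\times N$ gives
\begin{equation}\label{eq:h}
h(N)\cdot(x\times N)=0 .
\end{equation}
By \eqref{eq:iso} and continuity, $h(n)\cdot n=0$ for all $C\in\pi$, whenever $\pi$ is an isotropic plane containing a tangent line. It suffices to show that these planes are Zariski dense among the isotropic planes.

Use coordinates $(z,d)\in\CC^2$ for the plane $\{C:n(z)\cdot C=d\}$, where $n(z)=(1-z^2,\,i(1+z^2),\,2z)$. Near a point of $S_1$, one of the two isotropic planes through the tangent line is given by a $C^1$ map
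\[
M\mapsto\big(z(M),\,n(z(M))\cdot M\big).
\]
Let $e$ be tangent to $S$ and transverse to $T$. The derivatives of this map along $T$ and $e$ have determinant $z_s\,(n\cdot e)$. A real vector orthogonal to $n$ is parallel to $T$, so $n\cdot e\ne0$ and $n\cdot K\neq0$. Differentiating $n\cdot T=0$ along the isophote then shows that $z_s\ne0$.

The two derivatives therefore span $\CC^2$ over $\CC$. If a polynomial vanishes on the image of the map, so do its partial derivatives. By induction on the degree, it is zero. This proves the density.

\step{Step 3: the images of the isophotes are tangent to a linear vector field.}
By Step 2, the cubic form $h(n)\cdot n$ equals $(n\cdot n)(m\cdot n)$ for some real vector $m$. The quadratic vector $h(n)-(m\cdot n)n$ is then orthogonal to $n$. Any such vector is of the form $n\times Z^\top n$ for a unique traceless matrix $Z$. Thus
\[
h(n)=(m\cdot n)\,n+n\times Z^\top n ,
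\]
where $m$ and $Z$ are polynomial in $C$. Since $N\cdot x=0$, equation \eqref{eq:h} becomes $|N|^2\,N\cdot Zx=0$. Hence
\begin{equation}\label{eq:Z}
\det(x,T,Z(C)x)=0\qquad\text{for all }M\in S_1\text{ and }C\in\R^3 .
\end{equation}

\step{Step 4: proof of \eqref{eq:claim} when $Z\equiv0$.}
Fix $M_1,M_2\in S_1$, and fix a real $C$ such that Lemma~\ref{lem:open} applies at both points. We have $B^\top(An\times n)=(m\cdot n)n$ for all $n$. If $m\neq0$, then $B^\top$ is onto, and $n\cdot(B^\top)^{-1}n=0$ for all $n$. So $(B^\top)^{-1}$ is skew-symmetric, which is impossible for an invertible $3\times3$ matrix. Thus $m=0$, and $B^\top$ vanishes on the span $W$ of the vectors $An\times n$.

If $A=a\,\Id$, then $B(x\times N)=(\Lambda-a)N$. Lemma~\ref{lem:open} gives $\Lambda=a$ at $M_1$ and at $M_2$.

If $A$ is not scalar, then $\dim W\ge2$. Indeed, $W\subset\R w$ with $w\ne0$ would force $An\parallel n$ whenever $n\cdot w\ne0$. Take independent vectors $w_1,w_2\in W$. By \eqref{eq:lam}, $N\cdot A^\top w_j=\Lambda\,N\cdot w_j$. The directions of $N$ fill an open set, so
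\[
(n\cdot A^\top w_1)(n\cdot w_2)=(n\cdot A^\top w_2)(n\cdot w_1)\qquad\text{for all }n .
\]
Hence $A^\top w_1=aw_1$ for some $a$. It follows that $\Lambda=a$ on dense subsets of neighbourhoods of $M_1$ and $M_2$, and so at these two points.

In both cases $\Lambda(M_1,C)=\Lambda(M_2,C)$ for $C$ outside four planes, and therefore for all $C$.

\step{Step 5: proof of \eqref{eq:claim} when $Z\not\equiv0$.}
We first show that $S_1$ is planar. Suppose that the tangent lines at two points $M_1,M_2\in S_1$ are skew. The tangent planes of $S$ at these points are then distinct. So, after moving $M_2$ and then $M_1$ slightly, the chord $M_1M_2$ is transverse to $S$ at both ends. Every nearby line is then also a chord with skew tangent lines at its ends.

Let $C$ lie on such a chord, with direction $d$. Applying \eqref{eq:Z} at the two ends gives
\[
Z(C)d\in\operatorname{span}(d,T_1)\cap\operatorname{span}(d,T_2)=\R d .
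\]
This holds on an open set of pairs $(C,d)$, so $Z$ is scalar. Being traceless, it is zero, a contradiction.

The tangent lines are therefore pairwise coplanar. Such lines either lie in one plane or pass through one projective point, and the latter is excluded by $K\ne0$. So $S_1$ lies in a plane $\Pi$.

Fix a real $C\notin\Pi$ with $Z(C)\ne0$. Let $\ell$ be the linear form that equals $1$ on $\Pi-C$, and put $\tilde n(x)=x\times Zx$. This vector is nonzero on a dense set, and $\tilde n\parallel N$ on $S_1$ by \eqref{eq:Z}. The components of $\tilde n$ are coprime. Otherwise $\tilde n$ would be a multiple of a linear field orthogonal to $x$, that is, of $d\times x$ for a fixed $d\ne0$. Then $N\cdot d=0$ on $S_1$, contrary to Lemma~\ref{lem:open}.

By \eqref{eq:lam} and homogeneity, the cubic vector $\ell(x)A\tilde n+B(x\times\tilde n)$ is parallel to $\tilde n$ for all $x$. By coprimality it equals $\tilde\Lambda(x)\tilde n$, where $\tilde\Lambda$ is a linear form. On $S_1$ we have $\Lambda=\tilde\Lambda(x)$. For $e\in\R^3$, define a linear map $H_e$ by
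\[
H_ex=\ell(x)A^\top e+(B^\top e)\times x-\tilde\Lambda(x)e .
\]
As in \eqref{eq:dual}, $\tilde n\cdot H_ex=0$. Hence $x\times H_ex\parallel\tilde n$. By coprimality again, $x\times H_ex$ is a constant multiple of $\tilde n$, so $H_e\in\operatorname{span}(\Id,Z)$.

Now restrict the quadratic forms $x\cdot H_ex$ to the plane $\ker\ell$. On that plane,
\[
\tilde\Lambda(x)\,(e\cdot x)\in\operatorname{span}\big(|x|^2,\ x\cdot Zx\big)\qquad\text{for all }e\in\R^3 .
\]
If $\tilde\Lambda$ were nonzero on $\ker\ell$, the left-hand sides would fill a space of dimension two. That space would contain $|x|^2$, which has no real linear factor. So $\tilde\Lambda$ is a multiple of $\ell$, and $\Lambda$ is constant on $S_1$. This holds for a dense set of points $C$, which completes the proof of \eqref{eq:claim}.

\step{Step 6: construction of a symmetry of $S_1$.}
Return to the nontrivial solution on $S$. By \eqref{eq:claim}, after subtracting $\Lambda(C)\Id$ from $A$, we may assume that $\Lambda=0$ on $S_1$ while $(A,B)\not\equiv0$. For $e\in\R^3$, consider the infinitesimal rigid motion
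\[
\xi_{e,C}(M)=A^\top e+(B^\top e)\times(M-C).
\]
By \eqref{eq:dual}, $N\cdot\xi_{e,C}=0$ on $S_1$. For $C$ off the tangent line, it follows that $\xi_{e,C}\times T=\mu_e(M,C)N$ for a scalar $\mu_e$.

Differentiate the identity $N\cdot\xi_{e,C}=0$ with respect to $C$ in a direction $f$. Since $\partial_fN=-f\times T$, we obtain
\[
N\cdot\partial_f\xi_{e,C}=-\mu_e\,N\cdot f .
\]
The field $\partial_f\xi_{e,C}$ is an infinitesimal rigid motion, linear in $f$ and polynomial in $C$. By \eqref{eq:dual}, we thus have another polynomial solution of \eqref{eq:lam} on $S_1$, with factor $-\mu_e$. By \eqref{eq:claim}, $\mu_e$ is a polynomial in $C$ alone. Therefore
\[
\zeta_{e,C}(M)=\xi_{e,C}(M)-\mu_e(C)(M-C)
\]
is parallel to $T$ on $S_1$. It is a nonzero field whenever $\xi_{e,C}$ is, and so $S_1$ has a symmetry $\zeta_0$.

This symmetry is unique up to a factor. Otherwise some symmetry would vanish at a point $M_0\in S_1$. Its flow would fix $M_0$ and preserve the isophote through it, hence also $T(M_0)$ and $K(M_0)\neq0$. A similarity of ratio $\rho$ divides curvatures by $\rho$, so the flow would consist of rotations fixing two independent vectors. It would then be trivial, which is absurd. Consequently
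\[
\zeta_{e,C}=(c(C)\cdot e)\,\zeta_0
\]
for some nonzero polynomial vector $c(C)$.

\step{Step 7: $\zeta_0$ is a symmetry of $S$.}
At any $M\in S$ we have $N\cdot\xi_{e,C}=N\cdot\zeta_{e,C}$. By \eqref{eq:dual}, system \eqref{eq:lin} therefore reads
\[
(N\cdot\zeta_0(M))\;c(C)\times N=0 .
\]
Suppose that $\zeta_0\times T\ne0$ on an open subset of $S$. At each of its points, $N\cdot\zeta_0$ is a nonzero polynomial in $C$, so $c(C)\parallel N$ for all $C$. This open set carries two distinct tangent lines, and they would span the same plane with every generic point $C$. That is impossible. Hence $\zeta_0\parallel T$ on all of $S$.
\end{proof}

\subsection{Arbitrary motions}

Statement 1 of Theorem~\ref{thm:main} fails for some paths, even in an analytic convex scene observed in all directions.

\begin{example}\label{ex}
Paint the unit sphere $\Sigma_0$ with its height function, and let $g_t$ be the rotation by the angle $t$ about the vertical axis. Choose $O$ outside $\Sigma_0$ and $O'$ inside it, both off the axis. Let $\iota$ and $\iota'$ be the inversions of unit radius centred at $O$ and $O'$. Transport the brightness to the round spheres $\Sigma=\iota(\Sigma_0)$ and $\Sigma'=\iota'(\Sigma_0)$.

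The brightest and the darkest points of $\Sigma$ are not antipodal, because the circle through $O$ and the poles of $\Sigma_0$ is not orthogonal to $\Sigma_0$. So the scene $\Sigma$ has no rotation axis.

The M\"obius map $\iota'\circ g_t\circ\iota$ sends $\Sigma$ to $\Sigma'$ and preserves the brightness. It sends $C(t)=\iota(g_{-t}O')$ to infinity, and infinity to $C'(t)=\iota'(g_tO)$. It therefore has the form
\[
M\mapsto C'(t)+\rho(t)\,Q(t)\,\frac{M-C(t)}{|M-C(t)|^2},\qquad\rho(t)>0,\quad Q(t)\in O(3).
\]
The points $C(t)$ and $C'(t)$ travel on circles inside $\Sigma$ and $\Sigma'$. After a reflection of the second scene, cameras at these points with suitable orientations record the same video. Their depths are related by $D'=\rho(t)/D$, which is not a constant multiple of $D$.
\end{example}

Such coincidences require special textures.

\begin{theorem}\label{thm:generic}
For every $C^2$ surface $\Sigma$, a residual set of functions $y_\Sigma\in C^2(\Sigma)$ has the following property. Take any motion such that $v$ never vanishes, and any window such that, at each time, the part of $\Sigma$ that is seen lies on no quadric. Then every interpretation satisfies $\omega'=\omega$, $v'=kv$, and $D'=kD$ wherever $\nabla y\cdot v\neq0$, for some constant $k>0$.
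\end{theorem}

\begin{proof}
\textbf{Step 1: a dimension count.}
Take $220$ distinct points $M_i\in\Sigma$ that form $22$ groups of ten, no group lying on a quadric. Let $\nu_i$ be unit normals to $\Sigma$. The isophote at $M_i$ is described to second order by $T_i$ and its geodesic curvature $\kappa_i$. Indeed, $K_i=\kappa_i\,\nu_i\times T_i+\mathrm{II}(T_i,T_i)\nu_i$, where $\mathrm{II}$ is the second fundamental form. These data range over $(\SSS^1\times\R)^{220}$, which has dimension $440$.

Call the data \emph{bad} if there are parameters $(C,\dot C,\ddot C,u,\dot u,\delta,\dot\delta)\in\R^{21}$, with $x_i\cdot\nu_i\ne0$ for all $i$, such that one of the following holds:
\begin{itemize}
\item[(a)] $u\ne0$, $(\delta,u\times\dot C)\ne0$, and $F=0$ at every $M_i$;
\item[(b)] $\dot C\ne0$, and $\beta=0$ at every $M_i$.
\end{itemize}
In case (a),
\[
q=\det(u,x,\dot C)+(u\cdot x)(\delta\cdot x)-(u\cdot\delta)|x|^2
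\]
is a nonzero polynomial in $x$. So $q\ne0$ at some point of each group. The coefficient of $\kappa_i$ in \eqref{eq:F} is $-q^2\,x_i\cdot\nu_i$, so at such a point $\kappa_i$ is determined by $T_i$.

In case (b), $U\times x$ is a nonzero vector polynomial of degree at most two. So it is nonzero at some point of each group. There it is orthogonal to $x_i$, hence not parallel to $\nu_i$. The equation $\beta=T_i\cdot(U\times x_i)=0$ then determines $T_i$ up to sign.

The bad data thus form a semialgebraic set of dimension at most $21+440-22=439$, which is nowhere dense. The map $y_\Sigma\mapsto(T_i,\kappa_i)_i$ is continuous and open on the open dense set of textures with $dy_\Sigma(M_i)\neq0$ for all $i$. Hence an open dense set of textures has data that are well defined and not bad. Intersect these sets over all such configurations drawn from a countable dense subset of $\Sigma$. This defines the residual set.

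\step{Step 2: conclusion.}
At each time, the part of $\Sigma$ that is seen is open and lies on no quadric, so it contains one of these configurations. Since (b) fails, $\beta\ne0$ at some $M_i$, and then $u\ne0$ by \eqref{eq:first}. Since (a) fails, $\delta=0$ and $u=c(t)\dot C$.

Now $\beta=N\cdot\dot C$. On the open set where $\beta\neq0$, equation \eqref{eq:first} gives $\lambda c=1$, so $V=0$, and \eqref{eq:second} gives $\dot c=0$. This open set contains points at every time. Hence $c$ is a positive constant $k$.
\end{proof}

\section{The asymptotic observer}\label{sec:observer}
\subsection{A linear observer}

As in \cite{ZBR}, suppose now that $v_m=v+p_v$ and $\omega_m=\omega+p_\omega$ are measured, with an unknown constant bias $p=(p_v,p_\omega)\in\R^6$. The depth is still not measured.

For a trial bias $p'$, insert the velocities $(v_m-p_v',\,\omega_m-p_\omega')$ into \eqref{eq:E}. The result has degree at most two in $p_v'$ and at most two in $p_\omega'$. We write it as
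\[
E(t,\eta;p')=E_0(t,\eta)+\Phi(t,\eta)\cdot\Theta(p').
\]
Here $\Theta(p')\in\R^{99}$ lists the nonconstant monomials with these degree bounds, starting with the six entries of $p'$. Let $\Pi_6$ be the projection onto those first six coordinates. The functions $E_0$ and $\Phi$ are polynomials in $\eta$, in the derivatives of $y$ up to order two, and in $v_m,\omega_m,\dot v_m,\dot\omega_m$.

Assume that $I\supset[0,+\infty)$, and let $\chi\ge0$ be a continuous weight on $I\times\SSS^2$ with support in $\W$. For a gain $k_\theta>0$, the observer is
\begin{equation}\label{eq:obs}
\left\{\begin{aligned}
\dot P&=\int_{\SSS^2}\chi\,\Phi\Phi^\top\,d\sigma_\eta,&P(0)&=0,\\
\dot r&=\int_{\SSS^2}\chi\,E_0\,\Phi\,d\sigma_\eta,&r(0)&=0,\\
\dot{\widehat\theta}&=-k_\theta\,(P\widehat\theta+r),&\widehat p&=\Pi_6\widehat\theta .
\end{aligned}\right.
\end{equation}
It is linear, so its solutions exist for all $t\ge0$.

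\subsection{Convergence}

The matrix $P$ may remain singular, because $\Theta$ is redundant. What matters is that its kernel does not affect the six bias coordinates.

\begin{theorem}\label{thm:obs}
Assume that the motion is exciting, and that $\chi>0$ and $\nabla y\neq0$ at some point $(t_0,\eta_0)$ with $t_0\ge0$. Then $\ker P(t)\subset\ker\Pi_6$ for all $t>t_0$. For every gain and every initial condition, $\widehat p(t)$ converges exponentially to $p$.
\end{theorem}

\begin{proof}
Put $\theta^*=\Theta(p)$. Then $E_0+\Phi\cdot\theta^*=0$ by \eqref{eq:E}, and so $r=-P\theta^*$.

\step{Step 1: the kernel.}
Let $t>t_0$ and $\theta\in\ker P(t)$. Then $\Phi\cdot\theta=0$ at all points of $(0,t)\times\SSS^2$ where $\chi>0$. Define a linear functional $\mathcal L$ on the polynomials in $p'$ with the above degree bounds by $\mathcal L(1)=1$ and $\mathcal L(\Theta)=\theta^*+\theta$. Then $\mathcal L(E)=0$ at those points.

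Let $M$ be the scene point seen at $(t_0,\eta_0)$. The factor $\gamma$ in Lemma~\ref{lem:F} does not depend on $p'$. Hence $\mathcal L(F)=0$ at $M$ during an open interval of time, where
\[
u=\dot C+Re_v,\qquad\delta=Re_\omega,\qquad(e_v,e_\omega)=p-p' .
\]
The quantity $\mathcal L(F)$ is a polynomial in $(C,\dot C,\ddot C,R,\omega)$. Since the motion is exciting, it vanishes on $\R^9\times SO(3)\times\R^3$.

By \eqref{eq:F}, the terms of $F$ that contain $\ddot C$ add up to $\alpha(\alpha-\beta)\,N\cdot\ddot C$, where
\[
\alpha=N\cdot\dot C+N\cdot Re_v,\qquad\alpha-\beta=N\cdot(Re_v-x\times Re_\omega).
\]
Put $a=\mathcal L(e_v)$ and $b=\mathcal L(e_\omega)$. The part of $\mathcal L(F)$ that is bilinear in $(\dot C,\ddot C)$ is
\[
(N\cdot\dot C)\,(N\cdot\ddot C)\;N\cdot(Ra-x\times Rb).
\]
Therefore $(x\times T)\cdot(Ra-x\times Rb)=0$ for all $x$ and $R$. The terms linear in $x$ give $Ra\parallel T$ for all $R$, so $a=0$. Choosing $R$ with $Rb=|b|T$ then gives $b=0$. Finally $(a,b)=-\Pi_6\theta$, so $\Pi_6\theta=0$.

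\step{Step 2: a Lyapunov function.}
The error $\widetilde\theta=\widehat\theta-\theta^*$ obeys $\dot{\widetilde\theta}=-k_\theta P\widetilde\theta$. The symmetric matrix $P(t)$ is nonnegative and nondecreasing. So its kernel equals a fixed subspace $\mathcal N$ from some time $t_1>t_0$ on, and $P(t)\ge c\,\Id$ on $\mathcal N^\perp$ for $t\ge t_1$, with $c>0$. The orthogonal projection $\widetilde\theta^\perp$ of the error on $\mathcal N^\perp$ then satisfies
\[
\frac{d}{dt}|\widetilde\theta^\perp|^2\le-2k_\theta c\,|\widetilde\theta^\perp|^2\qquad\text{for }t\ge t_1 .
\]
By Step 1, $\widehat p-p=\Pi_6\widetilde\theta^\perp$, and the result follows.
\end{proof}

No condition on symmetries is needed here. In fact the bias is available in finite time, as $p=-\Pi_6P(t)^\dagger r(t)$ for every $t>t_0$, where $\dagger$ denotes the pseudo-inverse. The metric depth is then given by $G=Xy/Yy$ wherever $\nabla y\cdot v\neq0$.

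\section{Practical aspects}\label{sec:practical}
\subsection{Measurement errors}

Keep the assumptions of Theorem~\ref{thm:obs}. Fix $t_1>t_0$, and let $\|\cdot\|$ be the $L^2$ norm with weight $\chi$ on $[0,t_1]\times\SSS^2$. Small errors on $y$ in $C^2$ and on $(v_m,\omega_m)$ in $C^1$ produce errors of the same order on $E_0$ and $\Phi$.

\begin{proposition}
Let $\varepsilon>0$, $\|E_0^\varepsilon-E_0\|\le\varepsilon$ and $\|\Phi^\varepsilon-\Phi\|\le\varepsilon$. Let $\theta^\varepsilon$ minimize $\|E_0^\varepsilon+\Phi^\varepsilon\cdot\theta\|^2+\varepsilon^2|\theta|^2$. Then $|\Pi_6\theta^\varepsilon-p|\le c\,\varepsilon$, where $c$ depends only on the exact data.
\end{proposition}

\begin{proof}
Put $\rho=1+2|\theta^*|$. The cost at $\theta^*$ is at most $\varepsilon^2\rho^2$. Hence $|\theta^\varepsilon|\le\rho$ and $\|E_0^\varepsilon+\Phi^\varepsilon\cdot\theta^\varepsilon\|\le\varepsilon\rho$. It follows that
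\[
\|\Phi\cdot(\theta^\varepsilon-\theta^*)\|=\|E_0+\Phi\cdot\theta^\varepsilon\|\le(1+2\rho)\varepsilon .
\]
Since $\ker P(t_1)\subset\ker\Pi_6$, there is a constant $c'$ such that $|\Pi_6\theta|\le c'\|\Phi\cdot\theta\|$ for all $\theta$.
\end{proof}

\subsection{Accelerometers instead of velocimeters}

An inertial unit measures $\omega+p_\omega$ and $R^\top(\ddot C-\mathbf g)+p_a$. The biases $p_\omega,p_a$ and the gravity $\mathbf g$ are unknown constants.

\begin{corollary}
Assume the hypotheses of statement 1 of Theorem~\ref{thm:main}, with an exciting motion. Then the video and the inertial signals determine both biases. They also determine the motion, the gravity and the textured part of the scene up to one rigid change of the world frame.
\end{corollary}

\begin{proof}
Take a second configuration with the same measurements. Theorem~\ref{thm:main} gives $\omega'=\omega$, so $p_\omega'=p_\omega$. After a rigid change of its world frame, it also gives $R'=R$ and $C'=kC$. Comparing the accelerometer signals, we get
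\[
(k-1)\ddot C-(\mathbf g'-\mathbf g)+R(p_a'-p_a)=0\quad\text{on }I .
\]
By excitation this holds for all values of $\ddot C$ and $R$. Hence $k=1$, $p_a'=p_a$ and $\mathbf g'=\mathbf g$.
\end{proof}

\section{Conclusion}

Along an exciting path, brightness alone determines the motion and the textured part of a Lambertian scene up to a similarity, unless the visible isophotes have a continuous symmetry. For generic textures on surfaces other than quadrics, every motion with nonzero speed suffices. When biased velocities are measured and the motion is exciting, the linear observer \eqref{eq:obs} recovers the biases from any textured region.

Several questions remain open. We have not classified the special pairs of a scene and a non-exciting path that are ambiguous, such as the one in Example~\ref{ex}. Piecewise constant textures, whose information lies in isolated edges, are not covered. The observer uses second derivatives of the video, and it has not been tested numerically.

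\appendix
\section{Appendix: Exciting motions}\label{app:exc}

\begin{proof}[Proof of Lemma~\ref{lem:exc}]
Fix a degree $d$ and a compact subinterval with rational endpoints. Consider the paths whose $8$-jets over this interval annihilate no nonzero polynomial of degree at most $d$. This property is witnessed by a nonzero determinant involving the jets at finitely many times, so it is open. It is dense, because the jets at finitely many distinct times can be perturbed independently. A countable intersection gives the first assertion for paths. The same argument applies to motions, using the polynomial functions on the connected analytic manifold $\R^9\times SO(3)\times\R^3$.

For the sums of sinusoids, a polynomial relation on an interval holds for all $t\in\R$, by analyticity. By Kronecker's theorem, it still holds when the phases $f_{ij}t$ are replaced by independent angles $\vartheta_{ij}$. For one coordinate, the map from the nine angles to the $8$-jet has the Jacobian matrix
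\[
\Big(a_j\operatorname{Re}\big[(\mathrm if_j)^me^{\mathrm i\vartheta_j}\big]\Big)_{0\le m\le8,\ 1\le j\le9},\qquad \mathrm i^2=-1 .
\]
In its determinant, the coefficient of $e^{\mathrm i(\vartheta_1+\dots+\vartheta_9)}$ is a nonzero multiple of a Vandermonde determinant. So the jets fill an open subset of $\R^{27}$, and the polynomial is zero.

In the same way, the rotation vector and its derivative fill an open subset of $\R^6$, independently of $C$. The exponential map is a local diffeomorphism on a dense open set, so $(R,\omega)$ fills an open subset of $SO(3)\times\R^3$. The conclusion follows by analytic continuation.
\end{proof}

\section{Appendix: Two lemmas on the normals $N$}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Let $e$ be tangent to $S$ at $M_0$ and transverse to $T$. We have $N\times N_s=(N\cdot K)x$ and $\partial_eN=e\times T+x\times\partial_eT$. Hence
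\[
\det(N,N_s,\partial_eN)=\det(x,T,K)\,\det(x,e,T)\neq0 ,
\]
which proves the first assertion.

If $c(M_0)\ne0$, then $c\neq0$ near $M_0$. The range of $B$ thus contains an open set, and $B$ is invertible. Then $N\cdot B^{-1}N=N\cdot(x\times N)/c=0$ for an open set of directions $N$. So $B^{-1}$ is skew-symmetric, hence singular, which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parallax}]
The equations are polynomials of bounded degree in $(C,a,\delta)$, so finitely many of them imply all the others. The set of pairs is therefore semialgebraic. Suppose that it has an interior point. For each $C$ the admissible vectors $a$ form a vector space, so every $a$ is admissible when $C$ ranges over some open set. For such a $C$, choose $\delta=B^\top a$ linear in $a$. This gives
\[
B(x\times N)=N\quad\text{on }S .
\]
If $K\neq0$ somewhere, this contradicts Lemma~\ref{lem:open}.

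If $K\equiv0$, differentiating along the isophotes gives $B(T\times N)=0$. The vector $T\times N=x-(x\cdot T)T$ is the perpendicular from $C$ to the line that carries the isophote. Take two distinct such lines $L_1$ and $L_2$. As $C$ approaches a point of $L_1\setminus L_2$, the first perpendicular takes every direction orthogonal to $L_1$, while the second has a nonzero limit. So the two perpendiculars are independent for $C$ outside a proper algebraic set, and then $B$ has rank at most one. But its range contains $N_1$ and $N_2$, which are also independent for generic $C$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abi} A. Abi, M. Boughellaba, M. Wang and A. Tayebi, \emph{Reduced order observers for monocular visual inertial odometry}, arXiv:2609.26612, 2026.
\bibitem{BSK} S. Baker, T. Sim and T. Kanade, \emph{When is the shape of a scene unique given its light-field: a fundamental theorem of 3D vision?}, IEEE Trans. Pattern Anal. Mach. Intell., 25 (2003), pp.~100--109.
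\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BR} S. Bonnabel and P. Rouchon, \emph{Fusion of inertial and visual: a geometrical observer-based approach}, 2nd Mediterranean Conference on Intelligent Systems and Automation, 2009.
\bibitem{Bouazza} T. Bouazza, S. Berkane and T. Hamel, \emph{A geometric observer for visual-inertial odometry using optical-flow constraints}, arXiv:2611.20098, 2026.
\bibitem{BFA} T. Brodsk\'y, C. Ferm\"uller and Y. Aloimonos, \emph{Directions of motion fields are hardly ever ambiguous}, Int. J. Comput. Vis., 26 (1998), pp.~5--24.
\bibitem{DSO} J. Engel, V. Koltun and D. Cremers, \emph{Direct sparse odometry}, IEEE Trans. Pattern Anal. Mach. Intell., 40 (2018), pp.~611--625.
\bibitem{FK} R. Fabbri and B. Kimia, \emph{Multiview differential geometry of curves}, arXiv:1604.08256, 2016.
\bibitem{FP} O. Faugeras and T. Papadopoulo, \emph{A theory of the motion fields of curves}, Int. J. Comput. Vis., 10 (1993), pp.~125--156.
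\bibitem{Horn} B. K. P. Horn, \emph{Motion fields are hardly ever ambiguous}, Int. J. Comput. Vis., 1 (1987), pp.~259--274.
\bibitem{HW} B. K. P. Horn and E. J. Weldon, \emph{Direct methods for recovering motion}, Int. J. Comput. Vis., 2 (1988), pp.~51--76.
\bibitem{KFT} J. Y. Kaminski, M. Fryers and M. Teicher, \emph{Recovering an algebraic curve using its projections from different points}, J. Eur. Math. Soc., 7 (2005), pp.~145--172.
\bibitem{Kreisselmeier} G. Kreisselmeier, \emph{Adaptive observers with exponential rate of convergence}, IEEE Trans. Automat. Control, 22 (1977), pp.~2--8.
\bibitem{Martinelli} A. Martinelli, \emph{Structural foundations of nonlinear systems with unknown inputs: the UID-induced normal form and minimal-sensing structure-from-motion}, arXiv:2610.05939, 2026.
\bibitem{Maybank} S. Maybank, \emph{Theory of Reconstruction from Image Motion}, Springer, 1993.
\bibitem{Sontag} E. D. Sontag, \emph{For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification}, J. Nonlinear Sci., 12 (2002), pp.~553--583.
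\bibitem{Sussmann} H. J. Sussmann, \emph{Single-input observability of continuous-time systems}, Math. Systems Theory, 12 (1979), pp.~371--393.
\bibitem{Yi} B. Yi, C. Jin and I. R. Manchester, \emph{Globally convergent visual-feature range estimation with biased inertial measurements}, arXiv:2112.12325, 2021.
\bibitem{ZAR} N. Zarrouati, E. Aldea and P. Rouchon, \emph{$SO(3)$-invariant asymptotic observers for dense depth field estimation based on visual data and known camera motion}, arXiv:1103.2539, 2011.
\bibitem{ZBR} N. Zarrouati-Vissi\`ere, K. Beauchard and P. Rouchon, \emph{Inertial-sensor bias estimation from brightness/depth images and based on $SO(3)$-invariant integro/partial-differential equations on the unit sphere}, arXiv:1309.2193, 2013.
\end{thebibliography}

\end{document}
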